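\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathbb{I}}

\begin{document}
\title{Optimal Dynamical Cooling for Ground State Preparation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooling algorithms reach low energies through a sequence of downward transitions, so they need no initial overlap with the ground state. The dynamical cooling algorithm of Motlagh, Zini, Arrazola and Wiebe performs $d$ steps at energy resolution $\epsilon$ with $\tilde{\cO}(d^{3/2}/\epsilon)$ queries to the time evolution of the system. Like dissipative methods, it waits about $1/p$ steps for a transition of probability $p$. We give an algorithm that drives these transitions coherently. If a perturbation takes every state in the $j$th energy window below that window with probability at least $p_j$, the algorithm cools the system with $\cO(\epsilon^{-1}\sum_j p_j^{-1/2})$ queries. The bound has no logarithmic factors, holds for arbitrary spectra, and does not require knowing the individual $p_j$. We prove a matching lower bound against all quantum algorithms, for every sequence of $p_j$. In the Markov chain model used to analyze the original algorithm, a descent of $d$ steps and $k$ transitions now costs $\cO(\sqrt{kd}/\epsilon)$ queries. We also show that reproducing the original $d$ steps themselves takes $\Theta(d/\epsilon)$ queries to the time evolution and $\Theta(d)$ queries to the perturbation.
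\end{abstract}
\maketitle

\section{Introduction}

The cost of preparing a ground state by projection is now well understood. Given a state with overlap $\gamma$ and a spectral gap $\epsilon$, Lin and Tong used $\tilde{\cO}(1/(\gamma\epsilon))$ queries to the Hamiltonian~\cite{LT}. Recent work removed the logarithms and showed that the resulting bound is optimal~\cite{JW,JSWW,CGWZground,SdW}. These methods are slow whenever the overlap is small, as it can be for large correlated systems.

Cooling algorithms replace the overlap assumption by a more local one: every state of high energy should have some transition to lower energy. Lindbladian methods use energy-filtered jump operators to induce such transitions~\cite{DCL,Zhan}. Their convergence has been proved from the absence of local minima~\cite{CHPZ} and from a lower bound on the downward transition probability~\cite{Watts}. In these methods a transition of probability $p$ takes time of order $1/p$. The query-optimal general simulators of Lindblad dynamics have cost linear in that time~\cite{WY,CGWZlind,Kitchen}.

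Motlagh, Zini, Arrazola and Wiebe proposed a version of cooling that needs neither a bath nor knowledge of the transition frequencies~\cite{MZAW}. Each step measures the energy and then approximates $e^{-i\Pi A\Pi/2}$, where $A$ is a perturbation and $\Pi$ projects onto energies up to the measured one. Their main result is that $d$ steps cost $\tilde{\cO}(d^{3/2}/\epsilon)$ queries to $e^{iH}$ and $\tilde{\cO}(d^{3/2})$ queries to $A$. One can reduce $d^{3/2}$ to $\tilde{\cO}(d)$ by block-encoding $\Pi A\Pi$ directly, which brings the method level with Lindbladian cooling. The waiting time remains, however. To descend through $k$ levels with transition probability $p$ takes $d\approx k/p$ steps.

We reduce the waiting time to its square root and prove that this is optimal. For the descent just described, the number of queries to $e^{iH}$ is
\[
\underbrace{\tilde{\cO}\Big(\frac{k^{3/2}}{p^{3/2}\,\epsilon}\Big)}_{\text{Ref.~\cite{MZAW}}},\qquad
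\underbrace{\tilde{\cO}\Big(\frac{k}{p\,\epsilon}\Big)}_{\text{linear-cost simulation}},\qquad
\underbrace{\Theta\Big(\frac{k}{\sqrt p\,\epsilon}\Big)}_{\text{this work}} .
\]
The general statement, Theorem~\ref{thm:cool}, allows unknown and unequal probabilities and dense or degenerate spectra. It also guarantees that the whole run heats the state by less than $\epsilon$, except with a chosen small probability. Theorem~\ref{thm:lower} is the matching lower bound. Theorem~\ref{thm:steps} determines the complexity of the task in Ref.~\cite{MZAW} up to constant factors.

Our algorithm drives Rabi oscillations between the current energy window and the states below it. Kafri and Taylor obtained a Grover-type speedup in particular cases by resonant coupling to a small bath~\cite{KT}. Amplifying a transition between two subspaces is the principle of singular vector transformation~\cite{GSLW}, and our schedule of random times comes from search with an unknown number of solutions~\cite{BBHT}. The difficulty in a general spectrum is that energy filters must have soft edges, which create arbitrarily slow transitions. We show that a state in the middle of a window has so little weight on these transitions that its expected escape time is unaffected, up to a constant.

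To avoid logarithms we prove that smooth filters have constant amortized cost (Lemma~\ref{lem:amort}). This builds on Las Vegas query complexity and transducers~\cite{BY,BJY}. Purifiers already remove the logarithms for reflections across a spectral gap at constant error~\cite{BJ,JW,CGWZground}. Our lemma needs no gap, and its dependence on the precision is additive. Weighting histories by their length to gain precision is due to Chen, Gao, Wang and Zhou~\cite{CGWZtime}. Kitchen combined a flat weight with a Cauchy estimate, as we do, for circuits of weak cells~\cite{Kitchen}, and related clock constructions appear in Ref.~\cite{Low}.

Section~\ref{sec:prelim} defines the filters. Section~\ref{sec:main} gives the access model, the algorithm, its unitary implementation and its analysis, and then discusses the choice of perturbation. The appendices prove the amortization lemma and the lower bounds.

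\section{Preliminaries and Definitions}\label{sec:prelim}

All spaces are finite-dimensional and all implicit constants are absolute. We count queries, including controlled and inverse ones, and treat the other gates as free and exact. A state is \emph{supported} in a set of energies if it lies in the range of the corresponding spectral projector of $H$. The projector for $(-\infty,E]$ is $\Pi_{\le E}$.

For a unitary $U$ and a $2\pi$-periodic function $u$, the operator $u(U)$ has eigenvalue $u(x)$ where $U$ has eigenvalue $e^{ix}$. We use generalized quantum signal processing in the following form.

\begin{theorem}[\cite{GQSP}; Theorem 1 of \cite{MZAW}]\label{thm:gqsp}
Let $q$ be a trigonometric polynomial of degree at most $D$ with $|q|\le1$. Then $q(U)$ is the top-left block of a circuit with one ancilla qubit, $D$ controlled calls to each of $U$ and $U^\dagger$, and single-qubit gates.
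\end{theorem}

We say that a periodic function $u$ with $|u|=1$ has \emph{scale} $L\in\mathbb N$ if, for every integer $m\ge1$, there is a trigonometric polynomial $q_m$ of degree at most $mL$ with
\begin{equation}\label{eq:scale}
\|u-q_m\|_\infty\le e^{-3\sqrt m}.
\end{equation}
Let $\beta$ be the smooth step that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, with $\beta'(x)\propto e^{-1/x}e^{-1/(1-x)}$ in between. For $0<h\le1/12$, let $\vartheta_h$ be the periodic function that equals $\frac\pi2[\beta(x/h)-\beta((x-3)/h)]$ on $[-3,2\pi-3]$. It is $0$ on $[-3,0]$ and $\pi/2$ on $[h,3]$.

\begin{lemma}\label{lem:scale}
The functions $e^{\pm i\vartheta_h(x)}$ have scale $\cO(1/h)$, and $e^{-i\cos x}$ has scale $4$.
\end{lemma}
\begin{proof}
The function $e^{-1/x}$, extended by zero, lies in the Gevrey class of order two. This class is closed under products, integration and composition with entire functions~\cite{Rodino}. Hence $u=e^{\pm i\vartheta_h}$ satisfies $\|u^{(l)}\|_\infty\le(C/h)^l(l!)^2\le(Cl^2/h)^l$ for all $l\ge1$. The Jackson--Favard inequality~\cite{DL}, applied to the real and imaginary parts, gives a trigonometric polynomial of degree $D$ within $\pi\|u^{(l)}\|_\infty/D^l$ of $u$. Take $L=\lceil36eC/h\rceil$, $D=mL$ and $l=\lceil5\sqrt m\rceil\le6\sqrt m$. The error is then at most $\pi e^{-l}\le e^{-3\sqrt m}$.

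For $e^{-i\cos x}$, truncating the exponential series at degree $4m$ leaves an error of at most $1/(4m+1)!\le e^{-3m}$.
\end{proof}

Let $\|H\|\le1$ and $|E|\le3/2$, and let $Y$ be the Pauli operator on an ancilla qubit. The \emph{filter gate} at threshold $E$ is $S_E=\exp[-iY\otimes\vartheta_h(H-E)]$. It acts as
\begin{equation}
S_E\ket0\ket\psi=\ket0\,\chi_E^-(H)\ket\psi+\ket1\,\chi_E^+(H)\ket\psi,
\end{equation}
where $\chi_E^-(x)=\cos\vartheta_h(x-E)$ and $\chi_E^+(x)=\sin\vartheta_h(x-E)$. On the spectrum of $H$, the pair $(\chi_E^-,\chi_E^+)$ is exactly $(1,0)$ for $x\le E$ and exactly $(0,1)$ for $x\ge E+h$.

A filter gate is the product of the two gates $e^{\mp i\vartheta_h}(U)$ with $U=e^{i(H-E)}$, controlled on $Y=\pm1$. Since $\vartheta_h(0)=0$, any control can be moved inside $U$. The threshold can also be read from a register, and $U$ still costs one query. We design the algorithm with exact filter gates and implement them in Section~\ref{sec:unitary}.

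\section{Coherently Driven Cooling}\label{sec:main}

\subsection{Input Parameters and Access Model}

The Hamiltonian satisfies $\|H\|\le1$ and is accessed through $e^{iH}$. The initial state is arbitrary. The perturbation is a family of operators $A_a$ with $\sum_aA_a^\dagger A_a\le\id$, which we collect into the contraction
\begin{equation}
A=\sum_a\ket a\otimes A_a .
\end{equation}
The first factor is the \emph{label} register, and functions of $H$ act only on the system. We are given a unitary $U_A$ on the system and $n_A$ further qubits, including the label. It applies $A$ when those qubits start in zero and all of them except the label end in zero. A family consisting of one Hermitian operator is the setting of Ref.~\cite{MZAW}.

Fix a resolution $\epsilon\in(0,1/2]$ and an error $\eta\in(0,1/2]$, and put $h=\epsilon/6$. For an integer $j$, define the \emph{window} $I_j$ and its \emph{core} $J_j$ by
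\begin{equation}
I_j=\big((j-3)h,(j+3)h\big),\qquad J_j=\big((j-2)h,(j+2)h\big).
\end{equation}
The \emph{escape probability} of the window is
\begin{equation}\label{eq:p}
p_j=\min\big\{\|\Pi_{\le(j-3)h}A\ket\psi\|^2:\ \ket\psi\text{ is a unit vector supported in }I_j\big\}.
\end{equation}
A window with no eigenvalues has $p_j=\infty$. A small $p_j$ means that some state in the window is close to being a local minimum for $A$.

We call $H$ \emph{resolved} if its distinct eigenvalues are at least $\epsilon$ apart. We assume this only where it is stated. If $H$ is resolved and $\lambda\in J_j$ is an eigenvalue, then all other eigenvalues lie outside $I_j$. In that case $p_j$ is the least probability with which $A$ takes a state of energy $\lambda$ to a lower level.

\subsection{Algorithm}

We use four filters, each block-encoded by one or two filter gates:
\begin{equation}
g_j=\chi^+_{(j-2)h}\chi^-_{(j+1)h},\qquad
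w_j=\chi^+_{(j-3)h}\chi^-_{(j+2)h},\qquad
f_j=\chi^-_{(j-3)h},\qquad
c_j=\chi^-_{(j+2)h}.
\end{equation}
The filter $g_j$ is $1$ on $[(j-1)h,(j+1)h]$ and vanishes outside $J_j$. The filter $w_j$ is $1$ on $J_j$ and vanishes outside $I_j$. The filter $f_j$ is $1$ up to $(j-3)h$ and vanishes from $(j-2)h$ on. The filter $c_j$ is $1$ up to $(j+2)h$ and vanishes from $(j+3)h$ on.

A \emph{locating attempt} begins with textbook phase estimation~\cite{CEMM}. With $\cO(1/\epsilon)$ queries, it estimates each eigenvalue to within $h/2$ with probability at least $1/2$. We clip the estimate to $[-1,1]$ and round it to the nearest multiple $jh$. We then apply the two filter gates of $g_j$ and measure their ancillas, accepting the outcome that applies $g_j(H)$.

Every Kraus operator of an attempt is a function of $H$, so an attempt never enlarges the support of the state. If the estimate is accurate to $h/2$, the eigenvalue is within $h$ of $jh$ and the test accepts. Thus an attempt accepts with probability at least $1/2$ on every input. After acceptance the state is supported in $J_j$ with certainty.

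To leave window $j$, we add a flag qubit and evolve under
\begin{equation}\label{eq:G}
G=\ket1\bra0\otimes K+\ket0\bra1\otimes K^\dagger,\qquad K=f_j(H)\,A\,w_j(H).
\end{equation}
Here $K$ is understood to vanish unless the input label is $\ket0$.

\medskip
\noindent\textbf{Quantum algorithm for coherently driven cooling}
\begin{enumerate}
\item Repeat locating attempts until one accepts, and let $j$ be its index. Set the flag and the label to $\ket0$.
\item For $r=0,1,2,\dots$, draw $t$ uniformly from $\{1,\dots,T_r\}$, where $T_r=\lceil(6/5)^r\rceil$. Apply $e^{-iG}$ a total of $t$ times and measure the flag. Leave the loop when the outcome is $1$.
\item Discard the flag and the label, and return to step 1.
\end{enumerate}
An \emph{operation} is a locating attempt, one application of $e^{-iG}$, or a measurement or reset that makes no queries. The algorithm stops after $N$ operations, wherever it is, and outputs the system. Its only parameters are $\epsilon$ and the budget $N$.

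\subsection{Unitary Version}\label{sec:unitary}

Approximating each filter gate separately would cost a polylogarithmic factor per gate. We instead write each filter as a sum of polynomials with increasing degrees and rapidly decreasing weights. Different terms then run for different times in superposition, and the expensive terms contribute little to the total. Appendix~\ref{app:amort} turns this into the following statement.

\begin{lemma}[Amortized Filtering]\label{lem:amort}
Let $\mathcal C=W_d\,u_d(U_d)\,W_{d-1}\cdots u_1(U_1)\,W_0$, where the $U_j$ and $W_j$ are unitaries and every $u_j$ has scale $L$. Put $\mathsf U=\sum_j\ket j\bra j\otimes U_j$ and $\mathsf W=\sum_j\ket j\bra j\otimes W_j$. There is a unitary circuit $\tilde{\mathcal C}$ with $\cO(\log(d/\eta))$ ancilla qubits such that
\[
\|\tilde{\mathcal C}(\ket0\otimes\id)-\ket0\otimes\mathcal C\|\le\eta .
\]
It makes $\cO(d+\log^2(1/\eta))$ queries to $\mathsf W$ and $\cO(L(d+\log^2(1/\eta)))$ queries to $\mathsf U$.
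\end{lemma}

A \emph{procedure of length $N$} is a sequence of at most $N$ operations, chosen adaptively by a randomized classical controller with $\cO(\log(N/\epsilon))$ bits of memory. In a procedure, the operator $K$ in Eq.~\eqref{eq:G} may be any operator block-encoded with $\cO(1)$ filter gates and $\cO(1)$ queries to $U_A$. Our algorithm is such a procedure, because a value of $t$ above $N$ can be replaced by $N$.

\begin{theorem}[Implementation]\label{thm:impl}
A procedure of length $N$ can be implemented to diamond-norm error $\eta$ with
\[
\cO\Big(\frac{N+\log^2(1/\eta)}{\epsilon}\Big)\ \text{queries to }e^{iH},\qquad
\cO\big(N+\log^2(1/\eta)\big)\ \text{queries to }U_A,
\]
and $\cO((n_A+\log(N/\epsilon))\log^2(N/\eta))$ ancilla qubits. A version without intermediate measurements has the same query bounds.
\end{theorem}
\begin{proof}
Defer the measurements. Each operation writes its outcome, the next state of the controller and anything it discards into $\cO(n_A+\log(N/\epsilon))$ fresh qubits. A block of $w$ operations then becomes a unitary circuit.

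If $U_K$ block-encodes $K$, then $O=\ket1\bra0\otimes U_K+\ket0\bra1\otimes U_K^\dagger$ is a Hermitian unitary that block-encodes $G$. Let $P$ project its ancillas onto zero. The qubitization walk~\cite{LC} $\mathcal W=(2P-\id)O$ satisfies
\[
\tfrac12(\mathcal W+\mathcal W^\dagger)=POP-(\id-P)O(\id-P).
\]
So for $u(x)=e^{-i\cos x}$, the gate $u(\mathcal W)$ equals $e^{-iG}$ exactly on the range of $P$. When the controller requests no evolution we replace $\mathcal W$ by $i\id$, for which $u(i\id)=\id$.

Take $w=\lceil\ln^2(N/\eta)\rceil$. Apply Lemma~\ref{lem:amort} to these gates with $L=4$ and error $\eta/(4N)$. By padding with controlled calls, the circuits selected by $\mathsf U$ and $\mathsf W$ can be put on a common schedule. A query to either then uses $\cO(1)$ filter gates, $\cO(1)$ queries to $U_A$ and $\cO(1/\epsilon)$ direct queries to $e^{iH}$. The result is a unitary circuit made of $\cO(w)$ such pieces.

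Now apply Lemma~\ref{lem:amort} to the filter gates of this circuit, with $L=\cO(1/\epsilon)$ and the same error. The block is implemented to diamond-norm error $\eta/N$ with $\cO(w/\epsilon)$ queries to $e^{iH}$ and $\cO(w)$ queries to $U_A$.

After each block, discard its records and reuse their qubits. There are $\lceil N/w\rceil$ blocks, and $N+w=\cO(N+\log^2(1/\eta))$, which gives the stated bounds. Keeping the records gives the unitary version.
\end{proof}

\subsection{Analysis}

Because $w_j$ decays to zero at the edges of the window, $K$ can have arbitrarily small singular values even when $p_j$ is large. The next lemma shows that they do no harm to a state that starts in the core.

\begin{lemma}[Escape Time]\label{lem:escape}
Suppose step 2 starts in a state supported in $J_j$. During the step, the system is supported below $(j+3)h$. If the step ends, the system is supported below $(j-2)h$. If $p_j>0$, the step ends after $\cO(p_j^{-1/2})$ operations in expectation.
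\end{lemma}
\begin{proof}
By linearity, we may take a pure initial state $\ket\psi$. Write $K=\sum_l\sigma_l\ket{y_l}\bra{x_l}$ with $0<\sigma_l\le1$. The vectors $\ket{x_l}$ lie in the range of $w_j(H)$, and the vectors $\ket{y_l}$ lie in the range of $f_j(H)$. The evolution acts trivially on $\ket0\otimes\ker K$, and
\begin{equation}\label{eq:rabi}
e^{-itG}\ket0\ket{x_l}=\cos(t\sigma_l)\ket0\ket{x_l}-i\sin(t\sigma_l)\ket1\ket{y_l}.
\end{equation}
This proves both claims about the support.

For any system vector $v$, the vector $w_j(H)v$ is supported in $I_j$. Since $f_j(H)^2\ge\Pi_{\le(j-3)h}$, Eq.~\eqref{eq:p} gives $\|Kv\|\ge\sqrt{p_j}\,\|w_j(H)v\|$. Since $w_j(H)\ket\psi=\ket\psi$, it follows that
\begin{equation}
|\langle\psi|v\rangle|=|\bra\psi w_j(H)\ket v|\le\|Kv\|/\sqrt{p_j}.
\end{equation}
Thus $\ket\psi$ is orthogonal to $\ker K$, and we can write $\ket\psi=\sum_l\psi_l\ket{x_l}$. Choosing $v=\sum_l\psi_l\sigma_l^{-2}\ket{x_l}$ gives $\sum_l|\psi_l|^2\sigma_l^{-2}\le1/p_j$. By the Cauchy--Schwarz inequality,
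\begin{equation}\label{eq:moment}
\sum_l|\psi_l|^2/\sigma_l\le p_j^{-1/2}.
\end{equation}

The planes in Eq.~\eqref{eq:rabi} are mutually orthogonal, and both the evolution and the flag measurement preserve them. The duration of step 2 is therefore distributed as if we chose $l$ with probability $|\psi_l|^2$ and started from $\ket{x_l}$. For a fixed singular value $\sigma$, round $r$ succeeds with probability
\[
\frac1{T_r}\sum_{t=1}^{T_r}\sin^2(t\sigma)\ge\frac12-\frac1{2T_r\sin\sigma}.
\]
This is at least $1/4$ from the first index $r_0$ with $(6/5)^{r_0}\ge2/\sin\sigma$ onward. The expected number of operations is at most
\[
\sum_{r<r_0}(T_r+1)+\sum_{i\ge0}(3/4)^i(T_{r_0+i}+1)=\cO(1/\sigma),
\]
because $(3/4)(6/5)<1$. Averaging over $l$ with Eq.~\eqref{eq:moment} completes the proof.
\end{proof}

Fix a target energy $E_*$, which the algorithm need not know. Call window $j$ \emph{active} if it lies above the target, that is, if $(j-3)h\ge E_*$. For the ideal algorithm run without a cutoff, define
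\begin{equation}
\Lambda=\mathbb E\sum_{j\text{ located and active}}p_j^{-1/2}.
\end{equation}

\begin{theorem}[Cooling Complexity]\label{thm:cool}
For every $H$, $A$ and initial state,
\[
\Lambda\le\sum_{j\ \mathrm{active}}p_j^{-1/2}.
\]
Run the algorithm with budget $N$ and implementation error $\eta$, and measure the energy of the output.
\begin{enumerate}
\item The result is below $E_*+\epsilon$ with probability at least $1-C(1+\Lambda)/N-\eta$, where $C$ is an absolute constant.
\item If the initial state is supported in $(-\infty,E_0]$, the result is below $E_0+\epsilon$ with probability at least $1-\eta$, for every $N$.
\end{enumerate}
In particular, $\cO((1+\Lambda)/\epsilon)$ queries to $e^{iH}$ and $\cO(1+\Lambda)$ queries to $U_A$ suffice to reach an energy below $E_*+\epsilon$ with probability $9/10$. If $E_*$ is the ground energy and the gap above it is at least $\epsilon$, this prepares a ground state.
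\end{theorem}
\begin{proof}
After an escape from window $j$, the state is supported below $(j-2)h$. The next located core $J_{j'}$ must meet this support, so $j'<j$. Each window is therefore located at most once, which proves the bound on $\Lambda$. By Lemma~\ref{lem:escape}, once window $j$ has been located, the state stays below $(j+3)h$ at all later times.

If the initial state is supported in $(-\infty,E_0]$, the first located index satisfies $(j-2)h<E_0$. Hence $(j+3)h<E_0+\epsilon$, which gives claim 2 for the ideal algorithm.

Once an inactive window has been located, the state stays below $(j+3)h<E_*+\epsilon$. Whatever the history, step 1 takes at most two attempts in expectation, and step 2 takes $\cO(p_j^{-1/2})$ operations in expectation. Located windows have $p_j\le1$. So an inactive window is located after $\cO(1+\Lambda)$ operations in expectation, and Markov's inequality gives claim 1 for the ideal algorithm.

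Theorem~\ref{thm:impl} changes each probability by at most $\eta$ and gives the query counts.
\end{proof}

If every active window has $p_j\ge p$, the cost is $\cO(\epsilon^{-2}p^{-1/2})$ from any initial state. It is smaller when transitions skip windows.

We can compare this directly with the analysis in Section III\,E of Ref.~\cite{MZAW}. There, to leading order, a step is modeled by a Markov chain that moves from an eigenstate $\ket{\lambda_l}$ to a lower one $\ket{\lambda_i}$ with probability $|\bra{\lambda_i}A\ket{\lambda_l}|^2/4$.

\begin{corollary}\label{cor:chain}
Let $H$ be resolved and nondegenerate, and let $A$ be a single Hermitian operator. Start the chain from the energy distribution of the initial state. Suppose it reaches the ground state after $d$ steps and $k$ moves in expectation. Then our algorithm prepares the ground state with probability $9/10$ using $\cO((1+\sqrt{kd})/\epsilon)$ queries to $e^{iH}$ and $\cO(1+\sqrt{kd})$ queries to $U_A$. Here $k\le\min\{d,2/\epsilon\}$.
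\end{corollary}
\begin{proof}
Put $r_l=\sum_{\lambda_i<\lambda_l}|\bra{\lambda_i}A\ket{\lambda_l}|^2$. A window located at $\lambda_l$ has $p_j=r_l$. The escape produces the normalized projection of $A\ket{\lambda_l}$ onto the lower levels. Hence the sequence of located levels has the same law as the sequence of distinct levels visited by the chain.

Summing over the visited excited levels, $d=\mathbb E\sum4/r_l$ and $k=\mathbb E\sum1$. The Cauchy--Schwarz inequality gives $\Lambda\le\sqrt{kd}/2$, with $E_*$ the ground energy. Finally, $H$ has at most $2/\epsilon$ excited levels.
\end{proof}

No quantum algorithm improves on Theorem~\ref{thm:cool} in the worst case, even if it knows $A$ and all the escape probabilities. We prove this in Appendix~\ref{app:lower}.

\begin{theorem}[Cooling Lower Bound]\label{thm:lower}
Let $1\le k\le1/\epsilon$, and let $m_1,\dots,m_k\ge2$ be integers. There are a fixed perturbation $A$, a fixed initial state and a family of resolved Hamiltonians with unique ground states such that:
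\begin{enumerate}
\item The excited levels at or below the initial energy have escape probabilities $1/(2m_1),\dots,1/(2m_k)$. In particular, $\Lambda\le\sum_i\sqrt{2m_i}$ when $E_*$ is the ground energy.
\item Any algorithm that prepares the ground state with probability at least $2/3$ on the whole family makes $\Omega(\epsilon^{-1}\sum_i\sqrt{m_i})$ queries to $e^{iH}$.
\end{enumerate}
\end{theorem}

Lastly we return to the steps of Ref.~\cite{MZAW}, for a single Hermitian $A$. A \emph{basic step} locates a window $j$ and then applies $\exp[-\frac i2c_j(H)Ac_j(H)]$. For any $H$, this raises the energy by less than $\epsilon$ with certainty. For resolved $H$, it measures the energy $\lambda$ and applies $\exp[-\frac i2\Pi_{\le\lambda}A\Pi_{\le\lambda}]$. This is the ideal step that Theorems 5 and 6 of Ref.~\cite{MZAW} approximate.

\begin{theorem}[Complexity of $d$ Steps]\label{thm:steps}
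For every $H$, a sequence of $d$ basic steps can be implemented to diamond-norm error $\eta$ with $\cO((d+\log^2(1/\eta))/\epsilon)$ queries to $e^{iH}$ and $\cO(d+\log^2(1/\eta))$ queries to $U_A$.

Conversely, let $d\ge20$. Any algorithm that reproduces their output to trace distance $1/3$ for all resolved $H$ and all $A$ makes $\Omega(d/\epsilon)$ queries to $e^{iH}$ and $\Omega(d)$ queries to $U_A$ in the worst case.
\end{theorem}
\begin{proof}
Take $K=c_j(H)Ac_j(H)/2$ in Eq.~\eqref{eq:G} and set the flag to $\ket+$. Then $e^{-iG}$ applies $e^{-iK}$. Each locating attempt accepts with conditional probability at least $1/2$. By the Chernoff bound, $\cO(d+\log(1/\eta))$ operations complete all $d$ steps except with probability $\eta/4$. Theorem~\ref{thm:impl} with error $\eta/2$ gives the upper bound. The converse is proved in Appendix~\ref{app:steps}.
\end{proof}

\subsection{Choosing the perturbation operator}

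Theorem~\ref{thm:cool} gives a criterion for choosing $A$: make $\sum_jp_j^{-1/2}$ small. Families of operators are useful here. With a single operator, $p_j>0$ requires at least as many states below the window as inside it. With a family, the label register carries away the excess entropy.

As one example, let $\ket\phi$ be a guiding state with $\|\Pi_{\le E_*}\ket\phi\|\ge\gamma$. Let $A$ move the system into the label register and replace it by $\ket\phi$. Then $p_j=\|\Pi_{\le(j-3)h}\ket\phi\|^2$, and we use this formula for empty windows as well. An escape from window $j$ leaves the system in the state proportional to $f_j(H)\ket\phi$, and $\|f_j(H)\ket\phi\|^2\le p_{j+1}$.

We bound $\Lambda$ as in quantum minimum finding~\cite{DH}. The active indices with $2^{-r-1}<p_j\le2^{-r}$ form an interval; call its least element $j_0$. After an escape from any index $j$ in this interval other than its largest, the energy is at most $(j_0-3)h$ with probability at least $p_{j_0}/p_{j+1}>1/2$. In that event the next located index is below $j_0$. Each interval is thus visited at most three times in expectation, and
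\[
\Lambda\le3\sum_{r\ge0:\ 2^{-r}\ge\gamma^2}2^{(r+1)/2}=\cO(1/\gamma).
\]
So Theorem~\ref{thm:cool} contains, at constant error, the optimal bound $\cO(1/(\gamma\epsilon))$ for guided preparation~\cite{JSWW,CGWZground}, and it needs no estimate of the ground energy. We do not claim this special case as new.

A structured perturbation can do exponentially better than a guiding state. In the family of Theorem~\ref{thm:lower}, every fixed state has overlap at most $\prod_im_i^{-1/2}$ with one of the ground states. The guided bound is then of order $\epsilon^{-1}\prod_i\sqrt{m_i}$, whereas cooling costs $\cO(\epsilon^{-1}\sum_i\sqrt{m_i})$.

\section{Conclusion}

We have determined the worst-case query cost of cooling through a sequence of energy windows. It is $1/\epsilon$ times the sum of the inverse square roots of their escape probabilities. Each waiting time of rate-based cooling is replaced by its square root, with no assumption on the spectrum. Reproducing the individual steps of dynamical cooling is a different task, and it costs $\Theta(d/\epsilon)$ queries.

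These are query bounds, and we have not optimized the other gates. Our implementation uses a polylogarithmic multiple of the ancillas of $U_A$, whereas the incoherent algorithm of Ref.~\cite{MZAW} uses a constant number. We do not know whether the additive term $\log^2(1/\eta)$ is necessary. As with other cooling methods, efficiency for a particular physical system depends on proving that its escape probabilities are not too small, and that question remains open in general.

\appendix

\section{Proof of Amortized Filtering}\label{app:amort}

We prove Lemma~\ref{lem:amort}. We use oblivious amplitude amplification~\cite{BCCKS} twice. If a unitary $B$ has block $X$, and $R$ is the reflection that fixes the ancilla state defining the block, then $-BRB^\dagger RB$ has block
\[
\Phi(X)=3X-4XX^\dagger X .
\]
We have $\Phi(V/2)=V$ for every unitary $V$, and $\|\Phi(X)-\Phi(X')\|\le15\|X-X'\|$ for contractions $X$ and $X'$. Set
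\[
\xi=\eta^2/30,\qquad M=\lceil\ln^2(8d/\xi)\rceil,\qquad\kappa=\frac1{3\sqrt M}.
\]

\paragraph*{Step 1: one gate with a variable running time.}
Consider one gate $u(U)$. Take the polynomials $q_m$ of Eq.~\eqref{eq:scale} and put $q_0=0$. Define
\[
\alpha_m=2e^{-3\sqrt{m-1}}\quad(2\le m\le M),\qquad\alpha_1=2-\sum_{m=2}^M\alpha_m .
\]
Since $\sum_{m\ge1}e^{-3\sqrt m}<1/10$, we have $1.8<\alpha_1\le2$. Hence, for all $1\le m\le M$,
\[
\|q_m-q_{m-1}\|_\infty\le\alpha_m\le2e^{-3\sqrt{m-1}} .
\]
Theorem~\ref{thm:gqsp} gives a circuit $B_m$ with $2mL$ queries and block $(q_m-q_{m-1})(U)/\alpha_m$. Put
\[
B=\sum_{m=1}^M\ket m\bra m\otimes B_m,\qquad
\ket\Omega=\sum_{m=1}^M\sqrt{\alpha_m/2}\,\ket m\ket0,\qquad
R=2\ket\Omega\bra\Omega-\id .
\]
The state $\ket\Omega$ is the same for all $d$ gates.

To record running times, introduce a complex variable $\zeta$ and the operator $Z=\sum_m\zeta^m\ket m\bra m$. Define the operator-valued polynomial
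\begin{equation}
Q(\zeta)=-\bra\Omega(ZB)\,R\,(ZB^\dagger)\,R\,(ZB)\ket\Omega .
\end{equation}
It is a contraction for $|\zeta|=1$. Since $\bra\Omega B\ket\Omega=q_M(U)/2$, we have $Q(1)=\Phi(q_M(U)/2)$, and therefore
\begin{equation}\label{eq:gateerr}
\|Q(1)-u(U)\|\le\tfrac{15}2e^{-3\sqrt M}\le\xi/d .
\end{equation}

Next we bound $Q$ slightly outside the unit circle. Let
\[
X(\zeta)=\bra\Omega ZB\ket\Omega,\qquad X^*(\zeta)=\bra\Omega ZB^\dagger\ket\Omega,\qquad a(\zeta)=\tfrac12\sum_m\alpha_m\zeta^m .
\]
The operator $Z$ commutes with $B$, so expanding the two reflections gives
\[
Q(\zeta)=4a(\zeta^2)X(\zeta)-4X(\zeta)X^*(\zeta)X(\zeta)-X(\zeta^3).
\]
In each of $X$, $X^*$ and $a$, the $m$th coefficient has norm at most $\alpha_m/2\le e^{-3\sqrt{m-1}}$. For $|\zeta|\le e^\kappa$ and $m\le M$ we have $|\zeta|^{3m}\le e^{\sqrt m}$. Every factor above, and its derivative, is thus bounded on this disc by the absolute constant $3\sum_{m\ge1}me^{\sqrt m-3\sqrt{m-1}}$. Consequently $\|Q'(\zeta)\|=\cO(1)$ on the disc. Integrating radially from the unit circle gives an absolute constant $C_1$ with
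\begin{equation}\label{eq:growth}
\|Q(\zeta)\|\le e^{C_1\kappa}\qquad\text{for }|\zeta|=e^\kappa .
\end{equation}

\paragraph*{Step 2: the total running time.}
Let $Q_j$ be the polynomial for the $j$th gate, and write
\[
F(\zeta)=W_dQ_d(\zeta)W_{d-1}\cdots Q_1(\zeta)W_0=\sum_sF_s\zeta^s .
\]
By Eq.~\eqref{eq:gateerr} and telescoping, $\|F(1)-\mathcal C\|\le\xi$. By Eq.~\eqref{eq:growth} and Cauchy's estimate, $\|F_s\|\le e^{\kappa(C_1d-s)}$. Choose
\[
T=\big\lceil C_1d+\kappa^{-1}\ln(1/(\kappa\xi))\big\rceil=\cO(d+\log^2(d/\eta))=\cO(d+\log^2(1/\eta)).
\]
Then
\begin{equation}\label{eq:tail}
\sum_{s>T}\|F_s\|\le\frac{e^{\kappa(C_1d-T)}}{e^\kappa-1}\le\xi .
\end{equation}

\paragraph*{Step 3: a unitary form.}
We remove the projections onto $\ket\Omega$ with a counter modulo $d+1$, as in Ref.~\cite{LW}. After each of the $d$ gates, increment the counter on the orthogonal complement of $\ket\Omega$. The counter ends at zero only if it is never incremented. So $F(\zeta)$ is the block, with respect to $\ket\Omega\ket0$, of a product
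\begin{equation}\label{eq:stages}
V_n\,ZB^{(n)}\cdots V_1\,ZB^{(1)}\,V_0,\qquad n=3d .
\end{equation}
Each $B^{(i)}$ is the operator $B$ or $B^\dagger$ of one gate. Each $V_i$ is a unitary that is independent of $\zeta$ and uses at most one $W_j$.

\paragraph*{Step 4: running the branches at their own pace.}
Cut the $m$th branch of $B^{(i)}$ into $m$ segments with $2L$ queries each, numbered $0,\dots,m-1$. Add a position register $i$ and a segment register $c$ with $0\le c<m$. One \emph{tick} consists of two maps:
\begin{enumerate}
\item If $1\le i\le n$, apply segment $c$ of branch $m$ of $B^{(i)}$, and increment $c$ modulo $m$.
\item If $c=0$, apply $V_i$ and increment $i$. For $i\notin[1,n]$, use the identity in place of $V_i$.
\end{enumerate}
The first map is unitary for each fixed $(i,m)$. The second acts unitarily on the subspace $c=0$, where every value of $m$ is allowed, and trivially on its complement. We take the position register to be cyclic, of size $\cO(n+T)$, and large enough that it never wraps around. A tick makes $\cO(L)$ queries to $\mathsf U$ and $\cO(1)$ queries to $\mathsf W$.

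Prepare $\ket\Omega\ket0$, apply $V_0$ and set $c=0$. Put the position in the uniform superposition of the values $1-\tau$ with $0\le\tau<T$, and run $4T-1$ ticks.

Expand the evolution over the values of $m$ in the $n$ stages. A term in which these values sum to $s$ contributes to the coefficient of $\zeta^s$ in Eq.~\eqref{eq:stages}. It reaches position $n+1$ after $\tau+s$ ticks. If $\tau+s\le4T-1$, it ends at position $n+4T-\tau-s$ with $c=0$. Otherwise it ends at a position no larger than $n$.

Project the position onto the uniform superposition of $n+1,\dots,n+4T$, and the other ancillas onto their initial states. The resulting block is
\begin{equation}
X_0=\sum_s\frac{\nu_s}{2T}F_s,\qquad\nu_s=\#\{0\le\tau<T:\tau+s\le4T-1\}.
\end{equation}
Here $0\le\nu_s\le T$ for all $s$, and $\nu_s=T$ for $s\le3T$. Equation~\eqref{eq:tail} gives $\|2X_0-F(1)\|\le\xi$, so $\|X_0-\mathcal C/2\|\le\xi$.

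Include the preparation and unpreparation of these ancilla states in the circuit, and apply one more round of amplification. This gives a unitary $\tilde{\mathcal C}$ whose block $\Phi(X_0)$ is within $15\xi$ of $\mathcal C$. For every unit vector $\ket\psi$,
\[
\big\|\tilde{\mathcal C}\ket0\ket\psi-\ket0\mathcal C\ket\psi\big\|^2=2-2\operatorname{Re}\bra\psi\mathcal C^\dagger\Phi(X_0)\ket\psi\le30\xi=\eta^2 .
\]
The circuit uses $\cO(T)$ ticks and inverse ticks, and $\cO(\log(d/\eta))$ ancilla qubits. \qed

\section{Proof of the Cooling Lower Bound}\label{app:lower}

We use the adversary method~\cite{Amb,HS}. We include the short proof of the version needed for Hamiltonian queries.

\begin{lemma}\label{lem:adv}
Let $H_s=\sum_xE_s(x)\ket x\bra x$ for $s$ in a finite set $S$. Let $\Gamma$ be a symmetric nonnegative matrix on $S$ whose rows all sum to $\Sigma$. Suppose that $\Gamma_{ss'}=0$ unless $s$ and $s'$ require different answers. Define
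\[
(\Gamma_x)_{ss'}=\Gamma_{ss'}|E_s(x)-E_{s'}(x)|,\qquad D=\max_x\|\Gamma_x\| .
\]
An algorithm that is correct with probability at least $2/3$ for every $s$ makes at least $\Sigma/(18D)$ queries to $e^{iH_s}$.
\end{lemma}
\begin{proof}
Purify the algorithm, let $\ket{\psi_s}$ be its current state on input $s$, and consider
\[
|S|^{-1}\sum_{s,s'}\Gamma_{ss'}\langle\psi_s|\psi_{s'}\rangle .
\]
This quantity starts at $\Sigma$. At the end, states with different answers have overlap at most $2\sqrt2/3$, so its modulus is at most $2\sqrt2\,\Sigma/3$. Only queries change it.

Let $v_x(s)$ be the norm of the component of $\ket{\psi_s}$ with $x$ in the query register. Since $|e^{i\theta}-1|\le|\theta|$, a query, whether controlled or inverted, changes the quantity by at most
\[
|S|^{-1}\sum_xv_x^{\mathsf T}\Gamma_xv_x\le D\,|S|^{-1}\sum_x\|v_x\|^2=D .
\]
The claim follows from $1-2\sqrt2/3>1/18$.
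\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider the rooted tree whose vertices are the strings $x=(x_1,\dots,x_i)$ with $0\le i\le k$ and $x_l\in\{1,\dots,m_l\}$. The vertices form a basis of the system, and the initial state is the root. For a leaf $s$, let $\ell_s(x)$ be the length of the longest common prefix of $x$ and $s$. Define
\begin{equation}
H_s\ket x=\epsilon\,\big(|x|-2\ell_s(x)\big)\ket x .
\end{equation}
Up to a shift, the energy is $\epsilon$ times the distance from $x$ to $s$ in the tree. Thus $H_s$ is resolved, $\|H_s\|\le k\epsilon\le1$, and $\ket s$ is the unique ground state. The perturbation is
\begin{equation}
A\ket x=\ket x\otimes\Big(\frac1{\sqrt2}\ket{\mathrm{parent}(x)}+\frac1{\sqrt{2m_{|x|+1}}}\sum_{y\text{ child of }x}\ket y\Big),
\end{equation}
where terms that do not exist are omitted. It is a contraction and does not depend on $s$.

Every vertex $x\ne s$ has exactly one neighbor of lower energy. If $x$ is the prefix of $s$ of length $i-1$, that neighbor is a child and is reached with probability $1/(2m_i)$. For every other vertex it is the parent and is reached with probability $1/2$. Since the label records $x$, different vertices do not interfere. The level $-(i-1)\epsilon$ therefore has escape probability $1/(2m_i)$. The algorithm starts at energy $0$ and locates each level at most once, which proves claim 1.

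Preparing the ground state and measuring it reveals $s$. Put $n_i=m_{i+1}\cdots m_k$, with $n_k=1$. For leaves that first differ in position $i$, set
\begin{equation}
\Gamma_{ss'}=\frac1{n_i\sqrt{m_i-1}},
\end{equation}
and set $\Gamma_{ss}=0$. For each $s$ there are $(m_i-1)n_i$ such leaves $s'$, so $\Sigma=\sum_i\sqrt{m_i-1}$.

Fix a vertex $x$, and partition the leaves into the classes $S_a=\{s:\ell_s(x)=a\}$ for $0\le a\le|x|$. The diagonal blocks of $\Gamma_x$ vanish. If $a<b$, every leaf in $S_a$ first differs from every leaf in $S_b$ in position $a+1$, and their energies at $x$ differ by $2\epsilon(b-a)$. The corresponding block of $\Gamma_x$ is therefore constant. We have $|S_a|=(m_{a+1}-1)n_{a+1}$ and $|S_b|\le n_b$, so its norm is
\[
\frac{2\epsilon(b-a)\sqrt{|S_a||S_b|}}{n_{a+1}\sqrt{m_{a+1}-1}}
\le2\epsilon(b-a)\sqrt{\frac{n_b}{n_{a+1}}}
\le2\epsilon(b-a)\,2^{-(b-a-1)/2}.
\]
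The norm of a symmetric block matrix is at most the largest row sum of the norms of its blocks. Hence
\[
D\le4\epsilon\sum_{r\ge1}r\,2^{-(r-1)/2}<47\epsilon .
\]
Lemma~\ref{lem:adv} now gives claim 2.
\end{proof}

When all the $m_i$ equal $m$, the perturbations can be taken Hermitian. Use one operator $(\ket x\bra y+\ket y\bra x)/\sqrt{m+1}$ for each edge $\{x,y\}$. Their squares sum to at most $\id$, and every excited level has escape probability $1/(m+1)$. The lower bound is unchanged, since it does not involve $A$.

\section{Proof of the Lower Bound for $d$ Steps}\label{app:steps}

We adapt the parity construction behind the no-fast-forwarding theorem~\cite{BACS}, placing the input in the energies. Let $n=\lfloor d/20\rfloor$ and $y\in\{0,1\}^n$. The system has basis states $\ket{i,b}$ for $0\le i\le n$ and $\ket{i,b,c}$ for $1\le i\le n$, where $b$ and $c$ are bits. Define
\[
H_y\ket{i,b}=0,\qquad H_y\ket{i,b,c}=\epsilon\,(c\oplus y_i)\ket{i,b,c}.
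\]
Put $a_r=(\pi/d)\sqrt{r(2n+1-r)}$ for $1\le r\le2n$. Let $A$ be the real symmetric matrix that couples $\ket{i-1,b}$ to $\ket{i,b,c}$ with weight $a_{2i-1}$, and couples $\ket{i,b,c}$ to $\ket{i,b\oplus c}$ with weight $a_{2i}$. It does not depend on $y$. Each state has at most four neighbors, so $\|A\|\le4\pi(n+\frac12)/d<1$.

Start in $\ket{0,0}$, and let $\Pi_y$ project onto the kernel of $H_y$. Every energy measurement returns $0$ and leaves the state unchanged. The $d$ steps therefore apply $\exp(-i\frac d2\Pi_yA\Pi_y)$.

In $\Pi_yA\Pi_y$, the component containing $\ket{0,0}$ is a path with $2n+1$ vertices that ends at $\ket{n,y_1\oplus\dots\oplus y_n}$. On this path the matrix equals $(2\pi/d)S_x$, where $S_x$ is the spin operator for spin $n$. The steps thus apply $e^{-i\pi S_x}$, which exchanges the two ends of the path. Any output within trace distance $1/3$ reveals the parity of $y$ with probability at least $2/3$.

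Apply Lemma~\ref{lem:adv} with $\Gamma$ the adjacency matrix of the hypercube, so that $\Sigma=n$. Each $\Gamma_x$ is either zero or $\epsilon$ times a permutation matrix, so $D=\epsilon$. At least $n/(18\epsilon)=\Omega(d/\epsilon)$ queries to $e^{iH_y}$ are needed.

For the other bound, take $H=0$ and the perturbation $\Pi_yA\Pi_y$. The $d$ steps produce the same output. This perturbation can be block-encoded with $\cO(1)$ standard queries to the bits of $y$. Computing parity takes $\Omega(n)$ such queries~\cite{BBCMW}, so $\Omega(d)$ queries to $U_A$ are needed. \qed

\end{document}
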